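\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pd}{\partial}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Soliton polytopes and vanishing cycles]{Soliton Polytopes and Vanishing Cycles for Minuscule Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology ring of a minuscule flag variety is the Jacobian algebra of a weighted homogeneous polynomial. After a linear perturbation, its critical points are indexed by the weights of the minuscule representation. Lerche and Warner predicted in 1991 that two critical points are joined by a soliton exactly when their weights differ by a root. We prove this for the soliton numbers, that is, for the intersection numbers of vanishing cycles. The proof is uniform and covers the spinor varieties and the varieties of types $E_6$ and $E_7$. We also compute the Seifert form of the singularity, and we show that throughout the Gukov--Vafa--Witten deformation the soliton numbers are $0$ or $1$ and are supported on the roots.
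\end{abstract}

\maketitle

\section{Introduction}

W.~Lerche, C.~Vafa, and N.~Warner \cite{LVW} observed that the relations in the cohomology ring of a minuscule flag variety $G/P$ can be integrated to a single polynomial $F_0$, the Landau--Ginzburg potential of a Kazama--Suzuki coset model. These potentials were found one type at a time in \cite{LVW}, \cite{LW}, and \cite{EWY}. Adding a multiple of the variable of lowest weight splits the critical point of $F_0$ into Morse points, one for each weight of the minuscule representation $V$. Building on \cite{FLMW}, Lerche and Warner \cite{LW} proposed that the fundamental solitons between these points are the edges of the weight polytope of $V$. In other words, two points should be joined by a soliton if and only if their weights differ by a root. S.~Cecotti and C.~Vafa \cite{CV} identified the signed number of solitons with an intersection number of vanishing cycles. The proposal is therefore a precise conjecture on the topology of the singularities $F_0$, most of which are not simple.

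For projective spaces and quadrics $F_0$ is a simple singularity. For Grassmannians the problem reduces to one variable by taking exterior powers (see \cite{CV}, and \cite{GZV} for the vanishing cycles of another perturbation). For general $G$, M.~Guest and N.-K.~Ho \cite{GH2} derived the Coxeter plane pictures of \cite{FLMW,LW} from the Stokes data of the $tt^*$-Toda equations. P.~Longhi and C.~Park \cite{LP} matched the predicted spectrum with spectral networks in examples. Neither approach computes the vanishing cycles of $F_0$. As far as we know, the conjecture has remained open for the spinor varieties, the Cayley plane, and the Freudenthal variety.

Here we prove it for all minuscule flag varieties at once. We also treat the deformation of $F_0$ that S.~Gukov, C.~Vafa, and E.~Witten \cite{GVW} associated with the versal deformation of an $ADE$ singularity.

\subsection{Statement of the main result.}
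Let $G$ be a simply connected simple group of type $A$, $D$, or $E$ and of rank $r\geq2$. Let $\g$, $\h$, $W$, and $h$ be its Lie algebra, a Cartan subalgebra, the Weyl group, and the Coxeter number. Write $\C[\h]^W=\C[t_1,\dots,t_r]$, where $t_j$ has degree $d_j$ and $h=d_1>d_2\geq\dots\geq d_r=2$. Let $V$ be a minuscule representation with highest weight $\mu$, and put
\[
B=\C[\h]^{W_\mu},\qquad H=B/(t_1,\dots,t_r)\cong H^*(G/P;\C).
\]
By a \emph{potential} we mean a weighted homogeneous polynomial $F_0(y_1,\dots,y_k)$ of degree $h+1$, without linear or quadratic terms, whose Jacobian algebra is isomorphic to $H$ as a graded algebra. A potential exists and is unique up to a graded change of variables (Lemmas \ref{exist} and \ref{unique}). Exactly one variable has weight $1$, and we call it $y_1$.

Let $F$ be the sum of $F_0$ and terms of lower weight. Suppose that its critical points are non-degenerate, and denote the critical values by $u_\nu$. We call $\vartheta\in\R$ \emph{admissible} if it is not the argument of a non-zero difference $u_\nu-u_{\nu'}$. In this case the Lefschetz thimbles $\Gamma_\nu(\vartheta)$ over the half-lines $u_\nu-e^{i\vartheta}\R_{\geq0}$ form a basis of
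\[
H_k\big(\C^k,\{\operatorname{Re}(e^{-i\vartheta}F)\ll0\};\Z\big)
\]
(see \cite{AGV,Ph}). We orient them so that near the critical points they vary continuously with $\vartheta$. When $\vartheta$ increases through the argument of a ray $\ell$, the basis jumps:
\begin{equation}\label{jump}
\Gamma_\nu(\vartheta_+)=\sum_{\nu'}(K_\ell)_{\nu\nu'}\,\Gamma_{\nu'}(\vartheta_-).
\end{equation}
The integer matrix $K_\ell-1$ is supported on the pairs with $u_\nu-u_{\nu'}\in\ell$. The \emph{soliton number} of such a pair is
\[
n(\nu,\nu')=|(\log K_\ell)_{\nu\nu'}|,
\]
and we put $n(\nu,\nu')=0$ if $u_\nu=u_{\nu'}$.

If no critical value lies strictly between $u_\nu$ and $u_{\nu'}$, the Picard--Lefschetz formula shows that $n(\nu,\nu')$ is the absolute value of the intersection number of the two cycles vanishing along the segment $[u_\nu,u_{\nu'}]$. In general the logarithm removes the contribution of chains of parallel solitons. The bases $\Gamma(\vartheta)$ and $\Gamma(\vartheta+\pi)$ are dual up to sign for the intersection pairing. Hence $K_{-\ell}$ is the inverse transpose of $K_\ell$, up to conjugation by a diagonal matrix of signs, and
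\begin{equation}\label{symm}
n(\nu,\nu')=n(\nu',\nu).
\end{equation}

\begin{theorem}\label{t1}
Let $\lambda\neq0$. The critical points of $F_0+\lambda y_1$ are non-degenerate. They can be indexed by the weights $\nu$ of $V$ so that $u_\nu=\nu(\xi)$, where $\xi\in\h$ is an eigenvector of a Coxeter element with eigenvalue $e^{2\pi i/h}$, and
\[
n(\nu,\nu')=
\begin{cases}
1&\text{if $\nu-\nu'$ is a root},\\
0&\text{otherwise}.
\end{cases}
\]
\end{theorem}

The proof also determines the Seifert form. Divide the simple roots into two sets $\Pi_1$ and $\Pi_2$, each consisting of mutually orthogonal roots.

\begin{corollary}\label{c1}
Up to an overall sign and transposition, the Seifert form of $F_0$ is isomorphic over $\Z$ to the form with the following matrix, indexed by the weights of $V$. The $(\nu,\nu')$ entry is $1$ if $\nu=\nu'+\beta_1+\beta_2$, where $\beta_m$ is a possibly empty sum of distinct roots from $\Pi_m$ and $\nu'+\beta_2$ is a weight of $V$. All other entries are $0$.
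\end{corollary}

\subsection{The canonical deformation.}
Following \cite{EWY}, a \emph{canonical deformation} is a weighted homogeneous polynomial $F(y;t)$ of degree $h+1$ such that $F(y;0)$ is a potential, together with an isomorphism of graded $\C[t]$-algebras
\[
\C[y,t]/(\pd F/\pd y_1,\dots,\pd F/\pd y_k)\cong B.
\]
For $x\in\h$, we label by $\nu=w\mu$ the critical point of $F(\,\cdot\,;t(x))$ given by the image of $w^{-1}x$ in $\operatorname{Spec}B=\h/W_\mu$. We will see that, after adding to $F$ a polynomial in $t$, the critical values are
\[
u_\nu=\nu(\zeta(x)),
\]
where $\zeta:\h\to\h$ is a finite $W$-equivariant polynomial map. We say that $x$ is \emph{in general position} if these values are distinct and no three of them are collinear.

\begin{theorem}\label{t2}
Let $x$ be in general position.
\begin{enumerate}
\item[a)] If $\nu-\nu'$ is not a root, then $n(\nu,\nu')=0$.
\item[b)] If $\nu-\nu'=\alpha$ is a root, then $n(\nu,\nu')$ is $0$ or $1$, and it depends only on $\alpha$ and $x$.
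\item[c)] In the situation of b), let $x_\tau$, $0\leq\tau\leq1$, be a path with $x_0=x$ and
\[
\zeta(x_\tau)=\zeta(x)-\frac{\tau}{2}\,\alpha(\zeta(x))\,\alpha^\vee.
\]
Such a path exists, and $n(\nu,\nu')=1$ if and only if $\alpha(x_1)=0$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{t2} in Section \ref{sec:stokes} and Theorem \ref{t1} in Section \ref{sec:proof}. Both rest on Sections \ref{sec:conn} and \ref{sec:pot}, where the oscillatory integrals of $F$ are shown to satisfy differential equations with coefficients in $\g$. This forces the matrices $K_\ell$ to lie in products of root subgroups of $G$.

\subsection{The exceptional varieties.}
The presentation of the cohomology of the Cayley plane in \cite{CMP} integrates to the potential
\[
F_0=y_1y_2^3-y_1^9y_2-\frac{5}{13}\,y_1^{13},\qquad\deg y_2=4,
\]
first found in other coordinates in \cite{LW}. Its Milnor number is $27$. By Theorem \ref{t1}, exactly $216$ of the $351$ pairs of critical points have soliton number $1$. They correspond to the pairs of skew lines on a cubic surface. For the Freudenthal variety, $F_0$ has degree $19$ in variables of weights $1,5,9$, and its Milnor number is $56$. Exactly $756$ of the $1540$ pairs have soliton number $1$.

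\subsection{Concluding remark.}
Soliton numbers are signed counts, and our theorems concern these numbers. We do not address whether a particular K\"ahler metric on $\C^k$ admits further gradient trajectories that cancel in pairs.

\section{A flat connection on the Kostant slice}\label{sec:conn}

\subsection{The slice.}
Let $\langle\ ,\ \rangle$ be the invariant form on $\g$ for which the roots have square length $2$. Let $\rho\in\h$ be the half-sum of the positive coroots, and let $(e,2\rho,f)$ be a principal $\mathfrak{sl}_2$-triple. Put $m_j=d_j-1$. The centralizer of $e$ has a basis $a_1,\dots,a_r$ with $[\rho,a_j]=m_ja_j$, where $a_1$ is a highest root vector. Put
\[
\Lambda=\Lambda(t)=f+t_1a_1+\dots+t_ra_r.
\]
We use the following results of B.~Kostant \cite{K1,K2}.
\begin{enumerate}
\item[--] Every $\Lambda(t)$ is regular, and restriction to the slice gives an isomorphism $\C[\g]^G\cong\C[t]$. We take the coordinates $t_j$ as our basic invariants.
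\item[--] The gradients $M_j$ of the invariants $t_j$ at $\Lambda$ form a basis of the centralizer $\z(\Lambda)$. This centralizer is abelian, and its orthogonal complement is $[\Lambda,\g]$.
\item[--] The element $f+\lambda a_1$ is regular semisimple for $\lambda\neq0$.
\end{enumerate}
Note that $\langle a_j,M_l\rangle=\delta_{jl}$.

Write $\pd_j=\pd/\pd t_j$ and $\E=\sum_jd_jt_j\pd_j$. We say that $X\in\g[t]$ has degree $d$ if $\E X-[\rho,X]=d\,X$. Then $\Lambda$ has degree $1$ and $M_j$ has degree $m_j$. No non-zero element has degree $\leq-h$. Put $\delta_j=h+1-d_j$.

\begin{lemma}\label{Phi}
There are $\Phi_j\in\g[t]$ of degree $\delta_j$, forming a basis of $\z(\Lambda)$ for every $t$, such that $\langle\pd_1\Phi_j,M_l\rangle=\delta_{jl}$. If $X\in\g[t]$ commutes with $\Lambda$ and has degree less than $h$, then
\begin{equation}\label{expand}
X=\sum_l\langle\pd_1X,M_l\rangle\,\Phi_l.
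\end{equation}
In particular, $\Phi_1=\Lambda$.
\end{lemma}
\proof
The polynomial $\eta_{ij}=\langle\pd_1M_i,M_j\rangle$ has degree $m_i+m_j-h<h$, so it does not depend on $t_1$. Since $2\sum_im_i=rh$, the determinant of $\eta$ is constant. At $t=(1,0,\dots,0)$ we have $\E=h\pd_1$, and therefore
\[
h\,\eta_{ij}=m_i\langle M_i,M_j\rangle+\langle\rho,[M_i,M_j]\rangle=m_i\langle M_i,M_j\rangle.
\]
At this point $\z(\Lambda)$ is a Cartan subalgebra, so $\det\eta\neq0$. Put $\Phi_j=\sum_i(\eta^{-1})_{ji}M_i$.

An element $X$ as in the statement equals $\sum_lg_l\Phi_l$, where the $g_l$ are polynomials of degree less than $h$. They do not depend on $t_1$, and \eqref{expand} follows.
\qed

\subsection{The connection.}
By Lemma \ref{Phi}, the element $\pd_1\Phi_j-a_j$ is orthogonal to $\z(\Lambda)$. Since $\ad\Lambda$ has constant rank, we can choose $A_j\in\g[t]$ of degree $-d_j$ with
\begin{equation}\label{A}
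\pd_1\Phi_j-a_j=[A_j,\Lambda].
\end{equation}
For degree reasons, $A_1=0$ and $\pd_1A_j=0$. Let $z$ be a variable of degree $h+1$, and put
\[
\nabla_j=\pd_j+A_j+z^{-1}\Phi_j.
\]

\begin{lemma}\label{flat}
The operators $\nabla_1,\dots,\nabla_r$ commute.
\end{lemma}
\proof
We have $\nabla_1=\pd_1+z^{-1}\Lambda$, so \eqref{A} gives $[\nabla_1,\nabla_j]=0$. Since $\z(\Lambda)$ is abelian, $[\nabla_i,\nabla_j]=\Omega_0+z^{-1}\Omega_1$ with $\Omega_0,\Omega_1\in\g[t]$. The degree of $\Omega_0$ is negative, and the degree of $\Omega_1$ is $h+1-d_i-d_j<h$. By the Jacobi identity this commutator commutes with $\nabla_1$. Hence
\[
[\Lambda,\Omega_1]=0,\qquad\pd_1\Omega_1+[\Lambda,\Omega_0]=0.
\]
Thus $\pd_1\Omega_1$ is orthogonal to every $M_l$, and $\Omega_1=0$ by \eqref{expand}. Now $\Omega_0$ commutes with $\Lambda$, so it is a $\C[t]$-linear combination of the $\Phi_l$. These have positive degrees, so $\Omega_0=0$.
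\qed

\medskip

The invertibility of $\eta$ is a form of the theorem of Saito, Yano, and Sekiguchi \cite{SYS}. On the $t_1$-axis, $\nabla_1$ is the generalized Airy connection of \cite{BDY,KS}.

\section{From the connection to the potential}\label{sec:pot}

\subsection{The algebra $B$ and the representation $V$.}
Let $\mathcal C$ be the algebra of $G$-equivariant polynomial maps $\g\to\End V$. Since $V$ is minuscule, twice a root is never a weight of $\End V$. Under this condition, A.~Broer \cite{Br} proved that restriction to $\h$ identifies $\mathcal C$ with the $W$-equivariant polynomial maps from $\h$ to the zero weight space of $\End V$. That space consists of the diagonal operators. Taking the eigenvalue on the weight $\mu$, we get $\mathcal C\cong B$ (cf.\ \cite{Pa}).

Evaluation at $\Lambda(t)$ makes $V[t]$ a graded $B$-module, where a vector of weight $\nu$ has degree $-\nu(\rho)$. By \cite{K2}, evaluation at $f$ identifies $H=B/(t)$ with the algebra of all endomorphisms of $V$ that commute with $\z(f)$. Each $\Phi_j$ is the restriction of an equivariant map, so it acts as an element $p_j\in B$ of degree $\delta_j$. In particular, $p_1=\mu$.

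Let $v\in V$ be a highest weight vector. The next lemma is known in other forms (see \cite{Gr,Pa}).

\begin{lemma}\label{cyclic}
The $B$-module $V[t]$ is free with basis $v$. The algebra $B$ is generated by $t_1,\dots,t_r,p_1,\dots,p_r$.
\end{lemma}
\proof
The group $W_\mu$ is generated by reflections. So $B$ is a polynomial algebra, free over $\C[t]$ of rank $|W/W_\mu|=\dim V$, and $H$ is a complete intersection. The socle of $H$ is therefore a line contained in every non-zero ideal.

Since $H$ acts faithfully on $V$, some vector is not killed by the socle. This vector generates a free submodule, which is all of $V$ by dimension. The vector $v$ has the least degree in $V$, so it is also a generator. The first claim follows from the graded Nakayama lemma.

Let $v'$ be a lowest weight vector. It is killed by $\z(f)$. If a covector $\varepsilon$ vanishes on $\z(f)V$, then $v'\otimes\varepsilon$ commutes with $\z(f)$, so it belongs to $H$. It has rank at most one on $V\cong H$, so it lies in the socle. Hence $\z(f)V$ has codimension one in $V$. This means that the $p_j$ generate the maximal ideal of $H$, and the second claim follows.
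\qed

\subsection{The generating family.}
By Lemma \ref{cyclic}, $L=\operatorname{Spec}B$ is a smooth subvariety of the space $\C^{2r}$ with coordinates $(t,p)$. We claim that it is Lagrangian.

Where $\Lambda$ is semisimple, the branches of $L$ are given by $p_j=\tr(\pi\Phi_j)$, with $\pi$ the projector onto a weight line of $\z(\Lambda)$ in $V$. We have $\pd_ip_j=\tr(\pi\,\pd_i\Phi_j)$ and $\tr(\pi[A_i,\Phi_j])=0$. The coefficient of $z^{-1}$ in $[\nabla_i,\nabla_j]=0$ then gives $\pd_ip_j=\pd_jp_i$, as claimed.

We now apply the standard construction of a generating family \cite{AGV}. Choose $J\subset\{1,\dots,r\}$ so that the $t_j$, $j\in J$, are coordinates on the projection of $T_0L$ to the $t$-space. Let $I$ be the complement of $J$. The vertical part of $T_0L$ is the annihilator of this projection. It follows that the $p_i$, $i\in I$, and the $t_j$, $j\in J$, are coordinates on $T_0L$. By the graded Nakayama lemma, $B=\C[p_I,t_J]$. Since $B$ has an element of degree one, $1\in I$.

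The form $\sum_Jp_j\,dt_j-\sum_It_i\,dp_i$ is closed on $L$. It is therefore the differential of a polynomial $Q(p_I,t_J)$ of degree $h+1$. Introduce variables $y_i$, $i\in I$, of degrees $\delta_i$, and put
\begin{equation}\label{F}
F(y;t)=Q(y,t_J)+\sum_{i\in I}t_iy_i.
\end{equation}
We also put
\[
U=\frac{1}{h+1}\sum_jd_jt_j\Phi_j,\qquad
R=\frac{1}{h+1}\Big(\rho+\sum_jd_jt_jA_j\Big).
\]
The element $U$ is the value at $\Lambda$ of an equivariant polynomial map $\g\to\g$ of degree $h+1$. Let $\zeta:\h\to\h$ be the restriction of this map.

We will use the following theorem \cite{Ga,Le}: if all critical points of a small deformation of an isolated singularity have the same critical value, then there is only one critical point. By homogeneity, it applies to a canonical deformation for every $t$.

\begin{lemma}\label{exist}
The polynomial \eqref{F} is a canonical deformation, and $F(y;\lambda,0,\dots,0)=F_0+\lambda y_1$. Its critical values at $t=t(x)$, counted with Milnor numbers, are the $\nu(\zeta(x))$. The map $\zeta$ is finite.
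\end{lemma}
\proof
The critical point equations are $t_i=-\pd Q/\pd y_i$. So $y_i\mapsto p_i$ identifies the relative Jacobian algebra with $B$. The number $k=|I|$ is the dimension of the vertical part of $T_0L$, which is the embedding dimension of $H$. Hence $F_0=F(y;0)$ has no linear or quadratic terms.

The class $\varphi\in B$ of $F$ satisfies $d\varphi=\sum_jp_j\,dt_j$. Thus $(h+1)\varphi=\sum_jd_jt_jp_j$, and $\varphi$ acts on $V[t]$ as $U$. Its characteristic polynomial at $t(x)$ is $\prod_\nu(u-\nu(\zeta(x)))$.

If $\zeta(x)=0$, then all critical values vanish, so there is only one critical point. The function $y_1$ takes the value $\nu(x)$ at the critical point labelled $\nu$. Hence the numbers $\nu(x)$ are all equal, and $x=0$. Since $\zeta$ is homogeneous, it is finite.
\qed

\begin{lemma}\label{unique}
Any two potentials differ by a graded change of variables. Any two canonical deformations differ by a graded $\C[t]$-linear change of variables, multiplication by a non-zero constant, and addition of a polynomial in $t$.
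\end{lemma}
\proof
Let $F$ and $F'$ be canonical deformations. The isomorphism between their Jacobian algebras lifts to a graded $\C[t]$-algebra endomorphism of $\C[y,t]$. This lift is invertible, because the $y_i$ are minimal generators of $H$. So we may assume that $F$ and $F'$ have the same Jacobian ideal $\mathcal J$. Let $\varphi,\varphi'\in B$ be their classes. By the theorem quoted above, neither lies in $\C[t]$.

The derivative $\pd_1\varphi$, defined where $x$ is regular, is the class of $\pd_1F$. It has degree one, so it is a multiple of $\mu$. The same holds for $\pd_1\varphi'$.

We claim that $\pd_1\psi=0$ with $\psi\in B$ implies $\psi\in\C[t]$. The invariants $t_2,\dots,t_r$ have no common non-zero root on a mirror $\{\alpha=0\}$, since $f+\lambda a_1$ is regular semisimple. So they are local coordinates at a generic point of the mirror. The function $\psi-s_\alpha\psi$ vanishes on the mirror and is constant along the transverse curves on which $t_2,\dots,t_r$ are constant. It is therefore zero, which proves the claim.

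Consequently, after rescaling $F'$ and adding a polynomial in $t$, we have $F'-F\in\mathcal J$. Put $F_\tau=F+\tau(F'-F)$. For all but finitely many $\tau\in\C$, including $0$ and $1$, the polynomial $F_\tau(y;0)$ has an isolated critical point. For these $\tau$ the Jacobian ideal of $F_\tau$ is contained in $\mathcal J$ and has the same Hilbert series, so it equals $\mathcal J$.

The tangent space to the orbit of $F_\tau$ under graded changes of variables is then the component of $\mathcal J$ of degree $h+1$. It is independent of $\tau$ and contains $F'-F$. By Mather's lemma \cite[Lemma 3.1]{Ma}, a connected submanifold that is everywhere tangent to orbits of a fixed dimension lies in one orbit. Hence $F$ and $F'$ lie in one orbit.

For potentials the argument is the same, and $F_0'-F_0\in\mathcal J$ follows from Euler's formula.
\qed

\medskip

These operations preserve soliton numbers. From now on, $F$ is the polynomial \eqref{F}.

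\subsection{The Gauss--Manin connection.}
Let
\[
\HH=\C[y,t,z]\Big/\sum_{i\in I}\Big(z\frac{\pd}{\pd y_i}+\frac{\pd F}{\pd y_i}\Big)\C[y,t,z].
\]
The integrals $z^{-k/2}\int_\Gamma g\,e^{F/z}dy$ over thimbles depend only on the class of $g$ in $\HH$. Differentiating them corresponds to the operators
\[
\nabla_jg=\pd_jg+z^{-1}g\,\pd_jF,\qquad
\nabla_zg=\pd_zg-z^{-2}Fg-\frac{k}{2z}\,g.
\]
On $V[t,z]$ we have the operators $\nabla_j$ of Section \ref{sec:conn}, and we define
\[
\nabla_z=\pd_z-z^{-2}U-z^{-1}R.
\]
The next lemma parallels the theorem of T.~Lam and N.~Templier \cite{LT}, which identifies the quantum connection of $G/P$ with the Frenkel--Gross connection.

\begin{lemma}\label{GM}
There is an isomorphism of $\C[t,z]$-modules $\Theta:\HH\to V[t,z]$ with $\Theta(1)=v$ that is $B$-linear modulo $z$ and intertwines the operators $\nabla_j$ and $\nabla_z$.
\end{lemma}
\proof
The operators defining $\HH$ are $t_i+z\,\pd/\pd y_i+\pd Q/\pd y_i$. They commute, and they eliminate the variables $t_i$, $i\in I$. Hence $\HH=\C[y,t_J,z]$, and for $i\in I$ and $j\in J$ we have
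\begin{equation}\label{action}
z\nabla_i=y_i,\qquad
t_i=-z\frac{\pd}{\pd y_i}-\frac{\pd Q}{\pd y_i},\qquad
z\nabla_j=z\pd_j+\pd_jQ.
\end{equation}

On $V[t,z]$ put $D_j=z\nabla_j$. By Lemma \ref{flat}, the operators $D_I$, $t_J$, and $z$ commute. Define
\[
\Theta(g)=g(D_I,t_J,z)\,v.
\]
Modulo $z$, the operator $D_j$ acts as $p_j$. So $\Theta$ is bijective modulo $z$ by Lemma \ref{cyclic}. Both sides are free graded $\C[z]$-modules with degrees bounded below, so $\Theta$ is bijective.

By the definition of $Q$, the vectors
\[
\Big(t_i+\frac{\pd Q}{\pd y_i}(D_I,t_J)\Big)v
\qquad\text{and}\qquad
\big(D_j-(\pd_jQ)(D_I,t_J)\big)v
\]
are divisible by $z$. Their degrees exceed $\deg v$ by $d_i$ and $\delta_j$, respectively. Both numbers are less than $\deg z=h+1$, and $v$ has the least degree in $V[t,z]$. So both vectors vanish. Together with $[D_l,t_j]=z\delta_{lj}$, this shows that $D_i$, $t_i$, and $D_j$ act on $\Theta(g)$ by the formulas \eqref{action}.

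It remains to compare $\nabla_z$. On $V[t,z]$, the operator $(h+1)z\nabla_z+\sum_jd_jt_j\nabla_j$ multiplies a homogeneous element by its degree. On $\HH$, Euler's formula and the defining relations show that it multiplies a homogeneous $g$ by
\[
\deg g-\frac12\sum_{i\in I}(h+1-2\delta_i).
\]
The sum is the degree of the Hessian of $F_0$, which is the top degree of $H$. Since $V=Hv$, it equals $2\mu(\rho)=-2\deg v$. So the two operators agree.
\qed

\section{Stokes factors and soliton numbers}\label{sec:stokes}

\subsection{Canonical solutions.}
Let $U\in\g$ be semisimple and let $R\in[U,\g]$. We use the following theorem (\cite{Bo}, \cite[Section 2]{BTL}). If $\vartheta$ is not the argument of a non-zero eigenvalue of $\ad U$, there is a unique holomorphic map $\Psi_\vartheta$ from the half-plane $|\arg z-\vartheta|<\pi/2$ to $G$ such that
\begin{equation}\label{ode}
\pd_z\Psi_\vartheta=(z^{-2}U+z^{-1}R)\,\Psi_\vartheta,\qquad
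\Psi_\vartheta\,e^{U/z}\to1\quad(z\to0).
\end{equation}
When $\vartheta$ increases through the argument of a ray $\ell$, we have $\Psi_{\vartheta_+}=\Psi_{\vartheta_-}S_\ell$. The \emph{Stokes factor} $S_\ell$ is unipotent, and $\log S_\ell$ lies in the sum of the eigenspaces of $\ad U$ with eigenvalues on $\ell$. Our $S_\ell$ is the inverse of the one in \cite{BTL}.

\subsection{Thimbles.}
Fix $x\in\h$ such that $\zeta(x)$ is regular, and put $t=t(x)$. By equivariance $x$ is regular, so the critical points of $F(\,\cdot\,;t)$ are non-degenerate. Conjugating $x$ to $\Lambda$, we identify $\h$ with $\z(\Lambda)$ and $\zeta(x)$ with $U$. From now on, roots and weights refer to the Cartan subalgebra $\z(\Lambda)$. An element of $B$ acts on the weight line $V_\nu$ by its value at the critical point labelled $\nu$.

\begin{lemma}\label{thimbles}
We have $R\in[U,\g]$. There is a weight basis of $V$ in which $S_\ell^{-1}$ has the matrix $K_\ell$ for every $\ell$.
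\end{lemma}
\proof
For admissible $\vartheta$ and $|\arg z-\vartheta|<\pi/2$, define covectors on $V$ by
\[
\mathcal I_\nu(w)=z^{-k/2}\int_{\Gamma_\nu(\vartheta)}\Theta^{-1}(w)\,e^{F/z}dy.
\]
These integrals converge and have stationary phase expansions \cite{Ph}
\[
\mathcal I_\nu\sim e^{u_\nu/z}\big(\varepsilon_\nu+z\varepsilon_\nu^{(1)}+\cdots\big).
\]
For $\psi\in B$, the number $\varepsilon_\nu(\psi v)$ is a fixed non-zero multiple of the value of $\psi$ at the critical point $\nu$. So the $\varepsilon_\nu$ are dual to a weight basis of $V$. They do not depend on $\vartheta$ if the branch of $z^{-k/2}$ is continued along with the orientations.

Define $\Psi(z)\in GL(V)$ by $\mathcal I_\nu\circ\Psi=\varepsilon_\nu$. By Lemma \ref{GM}, $\Psi$ solves the differential equation in \eqref{ode}, and
\[
\Psi\sim(1+zC_1+\cdots)\,e^{-U/z}.
\]
Substituting this expansion into the equation gives $R=[C_1,U]$ in $\End V$. Hence $\tr_V(RM)=0$ for every $M\in\z(\Lambda)$. Since $U$ is regular, this means that $R\in[U,\g]$.

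The canonical solution $\Psi_\vartheta$ therefore exists, and on $V$ we have $\Psi=\Psi_\vartheta C$ with $C$ constant. The operator $e^{-U/z}Ce^{U/z}$ tends to $1$ along every ray of the half-plane. If $u_\nu\neq u_{\nu'}$, then $\operatorname{Re}((u_\nu-u_{\nu'})/z)$ changes sign in the half-plane, because $\vartheta$ is admissible. It follows that $C=1$. Thus $\mathcal I_\nu=\varepsilon_\nu\circ\Psi_\vartheta^{-1}$, and the lemma follows from \eqref{jump}.
\qed

\medskip

Write $\log S_\ell=\sum_{\alpha(U)\in\ell}E_\alpha$, where $E_\alpha$ lies in the root space $\g_\alpha$.

\begin{lemma}\label{roots}
If $\nu-\nu'$ is not a root, then $n(\nu,\nu')=0$. If $\nu-\nu'=\alpha$ is a root, then
\[
n(\nu,\nu')^2=|\langle E_\alpha,E_{-\alpha}\rangle|.
\]
\end{lemma}
\proof
The first claim follows from Lemma \ref{thimbles}. In the second case, $n(\nu,\nu')\,n(\nu',\nu)$ is the absolute value of the eigenvalue of $E_\alpha E_{-\alpha}$ on $V_\nu$. We have $\nu(\alpha^\vee)=1$ and $E_\alpha V_\nu=0$. So this is also the eigenvalue of $[E_\alpha,E_{-\alpha}]=\langle E_\alpha,E_{-\alpha}\rangle\alpha^\vee$. Now apply \eqref{symm}.
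\qed

\subsection{Collision of two critical values.}
\emph{Proof of Theorem \ref{t2}.}
Every root is a difference of two weights of $V$, so $\zeta(x)$ is regular. Lemma \ref{roots} gives a) and shows that in b) the soliton number depends only on $\alpha$ and $x$.

For the rest we let two critical values collide, as is usual in the theory of the Lyashko--Looijenga map. Consider the complex line $\zeta(x)+\C\alpha^\vee$. Its preimage under $\zeta$ is defined by $r-1$ equations. Since $\zeta$ is finite, every component of the preimage is a curve that is finite over the line. Lifting a segment to the normalization of a component through $x$ gives a path $x_\tau$ as in c).

Along any such path, all critical values move parallel to the real line through $u_\nu$ and $u_{\nu'}$. The values $u_\nu$ and $u_{\nu'}$ stay on that line, and their difference is $(1-\tau)\,\alpha(\zeta(x))$. By general position, every other critical value stays at a fixed positive distance from the line. Hence for $\tau<1$ the two critical points remain non-degenerate, and the intersection number of their vanishing cycles along the segment is constant.

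At $\tau=1$ the common critical level has total Milnor number $2$, by Lemma \ref{exist}. If it contains two Morse points, the vanishing cycles are disjoint for $\tau$ near $1$, and $n(\nu,\nu')=0$. Otherwise it contains one singularity of type $A_2$. The two cycles then form a distinguished basis of that singularity, and $n(\nu,\nu')=1$.

If the two critical points coincide at $\tau=1$, their $y_1$-coordinates $\nu(x_1)$ and $\nu'(x_1)$ are equal, so $\alpha(x_1)=0$. Conversely, if $\alpha(x_1)=0$, then $s_\alpha$ fixes $x_1$ and exchanges $\nu$ and $\nu'$, so the points coincide.
\qed

\section{Proof of Theorem \ref{t1}}\label{sec:proof}

The argument has three steps. Its use of the cyclic symmetry goes back to \cite{CV}. Steinberg's cross-section was applied to Stokes data by Guest and Ho \cite{GH1}, and later by A.~Hohl and K.~Jakob \cite{HJ}.

\subsection{From the cyclic symmetry to a conjugacy class.}
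Let $t=(\lambda,0,\dots,0)$. Then
\[
\Lambda=f+\lambda a_1,\qquad U=\frac{h\lambda}{h+1}\,\Lambda,\qquad R=\frac{\rho}{h+1}.
\]
Put
\[
\omega=e^{2\pi i/h},\qquad\gamma=\exp\frac{2\pi i\rho}{h},\qquad\kappa=\exp\frac{2\pi i\rho}{h+1}.
\]
The element $U$ is regular semisimple, and $\Ad(\gamma)U=\omega^{-1}U$. By \cite{K1}, $\gamma$ acts on $\z(\Lambda)$ as a Coxeter element, and hence so does $\gamma^{-1}$. With Lemma \ref{exist}, this proves the statements about the critical points and values. By Lemma \ref{roots}, it remains to show that $|\langle E_\alpha,E_{-\alpha}\rangle|=1$ for every root $\alpha$.

We use the classical description of the Coxeter plane (\cite{K1,St1}, see also \cite{GH2}). The numbers $\alpha(U)$ lie on $2h$ equally spaced rays $\ell_m$, which we number counterclockwise modulo $2h$. Let $\Delta_m$ be the set of roots on $\ell_m$. Each $\Delta_m$ consists of mutually orthogonal roots. The union $\Delta_1\cup\dots\cup\Delta_h$ is a system of positive roots, and its simple roots are those in $\Pi_1=\Delta_1$ and $\Pi_2=\Delta_h$. If $s_1$ and $s_2$ are the products of the reflections in the roots of $\Pi_1$ and $\Pi_2$, then
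\[
s_1\Delta_m=\Delta_{h+2-m},\qquad s_2\Delta_m=\Delta_{h-m}.
\]
Both $\gamma$ and $s_1s_2$ take each $\Delta_m$ to $\Delta_{m+2}$. A Weyl group element that preserves a positive system is trivial, so $\gamma$ represents $s_1s_2$. Write $S_m=S_{\ell_m}$.

\begin{lemma}\label{class}
We have $S_{m+2}=\gamma S_m\gamma^{-1}$. The element $S_1S_2\gamma$ is conjugate to $\kappa$.
\end{lemma}
\proof
The substitution $\Psi(z)\mapsto\gamma\Psi(z/\omega)\gamma^{-1}$ preserves the equation and the asymptotic condition in \eqref{ode}. Hence
\begin{equation}\label{rotate}
\Psi_{\vartheta+2\pi/h}(z)=\gamma\,\Psi_\vartheta(z/\omega)\,\gamma^{-1},
\end{equation}
which gives the first claim.

The equation has a simple pole at $z=\infty$, and the eigenvalues of $\ad R$ have absolute value less than $1$. So there is a unique solution $\Psi_\infty=\Xi(1/z)\,z^R$ in which $\Xi$ is an entire $G$-valued function with $\Xi(0)=1$. By uniqueness, $\gamma\,\Xi(\omega/z)\,\gamma^{-1}=\Xi(1/z)$. Therefore
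\[
\gamma\,\Psi_\infty(z/\omega)=\Psi_\infty(z)\,\gamma\exp(-2\pi iR/h)=\Psi_\infty(z)\,\kappa.
\]
Take $\vartheta$ between $\ell_0$ and $\ell_1$, and write $\Psi_\vartheta=\Psi_\infty C$. The left side of \eqref{rotate} is $\Psi_\infty CS_1S_2$, and the right side is $\Psi_\infty\kappa C\gamma^{-1}$. Hence $S_1S_2\gamma=C^{-1}\kappa C$.
\qed

\subsection{An explicit element of finite order.}
For each simple root $\alpha$ choose $e_\alpha\in\g_\alpha$ and $f_\alpha\in\g_{-\alpha}$ with $[e_\alpha,f_\alpha]=\alpha^\vee$. With the index of $\Pi_m$ read modulo $2$, put
\[
X_m=\prod_{\alpha\in\Pi_m}\exp(e_\alpha),\qquad
Y_m=\prod_{\alpha\in\Pi_m}\exp(-f_\alpha),
\]
\[
\sigma_m=X_mY_mX_m=Y_mX_mY_m,\qquad w_m=\sigma_1\sigma_2\cdots\sigma_m,
\]
\[
g_m=w_{m-1}X_mw_{m-1}^{-1},\qquad\bar g_m=w_{m-1}Y_mw_{m-1}^{-1}.
\]
Note that $Y_m$ commutes with $X_{m+1}$. Let $N^\pm$ be the maximal unipotent subgroups determined by our positive system.

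Both alternating products of $h$ factors $s_1,s_2$ are reduced expressions for the longest element of $W$ \cite{St1}. The standard properties of the Tits representatives \cite[Section 9.3]{Sp} then give
\begin{equation}\label{tits}
\sigma_m\sigma_{m+1}\cdots\sigma_{m+h-1}=w_h,\qquad w_hX_{m+h}w_h^{-1}=Y_m.
\end{equation}
They also show that $w_h^2$ is central, and that $g_m\in N^+$ and $\bar g_m\in N^-$ for $1\leq m\leq h$. It follows from \eqref{tits} that $g_{m+h}=\bar g_m$.

Part a) of the next lemma is a group version of the wall-crossing identity for Dynkin quivers (cf.\ \cite{Re}).

\begin{lemma}\label{order}
Put $b=X_1^{-1}\sigma_1X_2^{-1}\sigma_2$.
\begin{enumerate}
\item[a)] We have $g_hg_{h-1}\cdots g_1=X_1X_2$.
\item[b)] The element $b^{h+1}$ is central.
\end{enumerate}
\end{lemma}
\proof
Using both expressions for $\sigma_m$, and the fact that $Y_m$ commutes with $X_{m+1}$, we get
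\[
\sigma_m(X_{m+1}X_{m+2})\sigma_m^{-1}=Y_m(X_mX_{m+1})X_m^{-1}.
\]
Conjugate this identity by $w_{m-1}$ and iterate it for $m=1,\dots,h$. By \eqref{tits}, the result is
\[
Y_1Y_2=(\bar g_h\cdots\bar g_1)\,X_1X_2\,(g_h\cdots g_1)^{-1}.
\]
Thus $X_1X_2(g_h\cdots g_1)^{-1}$ lies in $N^+\cap N^-=\{1\}$, which proves a).

Put $b_m=X_m^{-1}\sigma_m=Y_mX_m$. Then $b=b_1b_2=Y_1Y_2X_1X_2$. By a),
\[
b_1\cdots b_h=g_1^{-1}\cdots g_h^{-1}w_h=(X_1X_2)^{-1}w_h.
\]
The same argument with all indices shifted by $h$ gives
\[
b_{h+1}\cdots b_{2h}=(X_{h+1}X_{h+2})^{-1}w_h.
\]
Multiplying the two identities and using \eqref{tits}, we find
\[
b^h=(X_1X_2)^{-1}(Y_1Y_2)^{-1}w_h^2=b^{-1}w_h^2.
\]
This proves b).
\qed

\subsection{Comparison on the Steinberg section.}
Let $N_m$ be the product of the root subgroups for the roots in $\Pi_m$. Since $G$ is simply connected, R.~Steinberg's theorem \cite[Theorem 1.4]{St2} applies: the set $N_1\sigma_1N_2\sigma_2$ consists of regular elements and meets every regular conjugacy class exactly once. This set contains $b$.

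\begin{lemma}\label{kappa}
The element $b$ is conjugate to $\kappa c$ for some central element $c$.
\end{lemma}
\proof
We count the regular conjugacy classes whose $(h+1)$-st power is central. Such a class is semisimple. It is represented by $\exp(2\pi i\chi/(h+1))$, where $\chi\in\h$ is a coweight and $\chi/(h+1)$ lies in the open fundamental alcove.

The coweight $\chi-\rho$ is dominant. The highest root takes the value $h-1$ on $\rho$, so its value on $\chi-\rho$ is at most $1$. Thus $\chi-\rho$ is zero or minuscule, and the number of classes is at most the order of the center.

Every central element $c$ satisfies $c^h=1$, as is seen from the list of centers in types $A$, $D$, and $E$. So the regular elements $\kappa c$ have distinct central $(h+1)$-st powers. They therefore represent all the classes. The lemma now follows from Lemma \ref{order} b).
\qed

\medskip

Any two choices of the vectors $e_\alpha$ are conjugate under the maximal torus $T$ with Lie algebra $\z(\Lambda)$. So $c$ does not depend on this choice. A Coxeter element has no non-zero fixed vector, so any two of its representatives in the normalizer of $T$ are conjugate under $T$. Hence we can choose the $e_\alpha$ so that
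\[
\sigma_1\sigma_2=\gamma c.
\]
Since $s_1\Delta_2=\Pi_2$, the element
\[
S_1S_2\gamma c=S_1\,\sigma_1\,(\sigma_1^{-1}S_2\sigma_1)\,\sigma_2
\]
lies in $N_1\sigma_1N_2\sigma_2$. By Lemmas \ref{class} and \ref{kappa} it is conjugate to $b$. By Steinberg's theorem it equals $b$. In other words, $S_1S_2=g_1^{-1}g_2^{-1}$.

On each side, the two factors lie in the products of root subgroups for $\Delta_1$ and $\Delta_2$, respectively. Hence $S_1=g_1^{-1}$ and $S_2=g_2^{-1}$. Conjugating by powers of $\gamma$, we get
\begin{equation}\label{final}
S_m=g_m^{-1},\qquad S_{m+h}=\bar g_m^{-1}\qquad(m\geq1).
\end{equation}
Thus for every $\alpha\in\Delta_m$ there is a root $\beta\in\Pi_m$ with
\[
E_\alpha=-\Ad(w_{m-1})e_\beta,\qquad E_{-\alpha}=\Ad(w_{m-1})f_\beta.
\]
It follows that $\langle E_\alpha,E_{-\alpha}\rangle=-1$, and Lemma \ref{roots} completes the proof of Theorem \ref{t1}.
\qed

\medskip

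\emph{Proof of Corollary \ref{c1}.}
Take an admissible $\vartheta$ between $\ell_0$ and $\ell_1$. Let $K$ be the matrix that expresses the thimbles $\Gamma(\vartheta+\pi)$ through the thimbles $\Gamma(\vartheta)$ transported by a half-turn. By Lemma \ref{thimbles}, formula \eqref{final}, and Lemma \ref{order} a), $K$ is the matrix of $g_h\cdots g_1=X_1X_2$ on $V$.

Reducing Lemma \ref{order} a) modulo the commutator subgroup of $N^+$ gives $g_h=X_2$. So $E_\alpha=-e_\alpha$ for every simple root $\alpha$. By Theorem \ref{t1}, the non-zero entries of these $e_\alpha$ in the basis of Lemma \ref{thimbles} are $\pm1$. A minuscule representation has a weight basis in which all these entries equal $1$ (see \cite{Ge}). Its weight diagram is connected, so the two bases agree up to signs and a common factor. After we reorient the thimbles, expanding $X_1X_2$ shows that $K$ is the matrix in the statement.

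The Seifert form is the intersection pairing of one cycle with the half-turn of another \cite{AGV,Ph}. Since $\Gamma(\vartheta)$ and $\Gamma(\vartheta+\pi)$ are dual up to a common sign, its Gram matrix is $K^{-1}$, up to sign and transposition. Finally, $K^TK^{-1}K=K^T$, so $K^{-1}$ is congruent over $\Z$ to $K^T$.
\qed

\end{document}
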